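\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{ass}{Assumption}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator*{\ave}{ave}

\title{A short proof of the minimax bounds for intensity estimation\\
from shifted Poisson trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the estimation of a periodic intensity from $n$
independent Poisson processes, each translated by an unobserved random shift.
When the Fourier coefficients of the shift density decay like $|\ell|^{-\nu}$,
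Bigot, Gadat, Klein and Marteau showed that the quadratic risk over a Besov ball
of smoothness $s>2\nu+1$ cannot decrease faster than $n^{-2s/(2s+2\nu+1)}$, and
that wavelet thresholding attains this rate up to a logarithm. We give short and
self-contained proofs of both theorems. For the lower bound, each test function
is compared with a constant intensity, on which the shifts have no effect. The
second moment of the likelihood ratio is then explicit, and the bound follows
from the inequalities of Jensen and Cauchy--Schwarz, for all $n$ and all
$s\geq\nu$. The upper bound is deduced from a single Laplace transform estimate.
\end{abstract}

\section{Introduction}

Counts recorded on several individuals often share a common profile without
sharing a common origin of time or position. Sequencing data in genomics are a
typical example. Bigot, Gadat, Klein and Marteau \cite{BGKM} modelled such data
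by Poisson processes with randomly shifted intensities, and proved that
recovering the profile is as difficult as a deconvolution. The purpose of this
paper is to give a simpler proof of their result.

The model is as follows. Let $\lambda\geq0$ be a $1$-periodic function, square
integrable on $[0,1]$, and let $\tau_1,\dots,\tau_n$ be independent variables
with a known density $g$ on $\R$. Given these shifts, $N^1,\dots,N^n$ are
independent Poisson processes on $[0,1]$ with intensities
$\lambda(\cdot-\tau_1),\dots,\lambda(\cdot-\tau_n)$. Only the processes are
observed, and $\E_\lambda$, or simply $\E$, denotes expectation in this model.
An estimator $\hat\lambda_n$ is a measurable function of $N^1,\dots,N^n$ with
values in $L^2([0,1])$, and its risk is
$$
\mathcal R(\hat\lambda_n,\lambda)=\E_\lambda\|\hat\lambda_n-\lambda\|_2^2 .
$$
We write $\Lambda_0$ for the set of nonnegative functions in $L^2([0,1])$.

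Adaptive estimation of a Poisson intensity is studied in \cite{Reynaud} for
direct observations, and in \cite{AB,CK,Kroll} for indirect ones. In these works
the observed process is itself Poisson. Here all the points of a trajectory move
together, so that its law is a mixture of Poisson laws, as is the case with
Gaussian laws in the shifted curves model of \cite{BG}. This makes the lower
bound the delicate part of \cite{BGKM}. It is obtained there by Assouad's
method, which compares neighbouring vertices of a cube of intensities and so
leads to a ratio of two mixture likelihoods. This ratio is expanded to second
order and the resulting terms are controlled in probability one at a time. The
condition $s>2\nu+1$ serves to discard the third order remainder. We do not know
of a later simplification. (Our comparisons and statement numbers refer to the
arXiv version of \cite{BGKM}.)

We keep essentially the same cube, but compare each vertex with its
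\emph{centre}. The centre is a constant intensity, which appears in \cite{BGKM}
as a dominating measure. Under it the data are truly Poisson, so no mixture
occurs in a denominator and the second moment of the likelihood ratio can be
computed exactly. The whole proof then takes about a page. It gives Theorem~4.1
of \cite{BGKM} for $s\geq\nu$, and a few more lines reach $s\geq\nu-1/2$. We
also reprove their upper bound (Theorem~3.1), for the same estimator and the
same thresholds. One Chernoff bound replaces the separate treatment of the
shifts and of the Poisson noise by the inequalities of Rosenthal, Bernstein and
Bennett. No result of \cite{BGKM} is used.

The tools are classical, and our contribution is the way they are combined.
Computing the second moment of a mixture with two independent copies of the
mixing variable is Ingster's method in minimax testing; see \cite{IK,FLR} for
Poisson processes. It is applied to random shifts in Gaussian noise in
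\cite{BRW,Abbe}. Lemma~\ref{lem:cube} is a variant of the Fano-type bounds based
on a reference measure and a change of measure, for which we refer to
\cite{Zhang,Gunt,CGZ,EVG}. The analysis of thresholding on an event where all
errors are small goes back to \cite{DJKP}, and we follow \cite{JKPR} for the use
of Meyer wavelets in deconvolution.

Section~\ref{sec:lin} contains the assumptions and two bounds on linear
estimators. Section~\ref{sec:adapt} introduces the wavelets and proves the upper
bound. The lower bound is proved in Section~\ref{sec:lower}, which relies only
on Sections~\ref{sec:inv} and~\ref{sec:meyer}.

\section{Linear estimation}\label{sec:lin}

\subsection{The inverse problem}\label{sec:inv}

Functions on $[0,1]$ are extended by periodicity. Put
$e_\ell(t)=e^{2\pi i\ell t}$ and $c_\ell(f)=\int_0^1 f e_{-\ell}$. Let
$G=\sum_{r\in\Z}g(\cdot+r)$ be the density of $\tau_1$ modulo $1$, and set
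$$
\theta_\ell=c_\ell(\lambda),\qquad
\gamma_\ell=c_\ell(G)=\E\, e_{-\ell}(\tau_1),\qquad
g\star f(t)=\E f(t-\tau_1).
$$
Then $c_\ell(g\star f)=\gamma_\ell c_\ell(f)$. The assumptions of \cite{BGKM}
are the following.

\begin{ass}\label{ass:g}
There are $\nu>0$ and $C\geq C'>0$ with
$C'|\ell|^{-\nu}\leq|\gamma_\ell|\leq C|\ell|^{-\nu}$ for every $\ell\neq0$.
\end{ass}

\begin{ass}\label{ass:decay}
There are $\alpha>1$ and $C>0$ with $g(x)\leq C/(1+|x|^\alpha)$ on $\R$.
\end{ass}

The second one is used only through its consequence $\|G\|_\infty<\infty$. In
\cite{BGKM}, $\gamma_\ell$ is written as an integral of $g$ over $[0,1]$ and is
used as an expectation with respect to $\tau_1$. This requires either that $g$
be supported in $[0,1]$, so that $G=g$ there, or that $g$ stand for its
periodization. Writing $G$ covers both readings. In particular, the constant
$\|g\|_\infty$ in the thresholds of \cite{BGKM} is our $\|G\|_\infty$.

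We need two standard facts on a Poisson process $N$ with integrable intensity
$f$ on $[0,1]$. Both follow by conditioning on the number of points, given which
the points are i.i.d.\ with density proportional to $f$ (see \cite{Kingman}).
First, for every bounded measurable $h$,
\begin{equation}\label{eq:campbell}
\E\prod_{T\in N}\bigl(1+h(T)\bigr)=\exp\int_0^1 hf .
\end{equation}
Second, if $\int_0^1f=\rho>0$, then the density of the law of $N$ with respect
to that of the Poisson process with constant intensity $\rho$ is
\begin{equation}\label{eq:density}
\prod_{T\in N} f(T)/\rho .
\end{equation}
We shall also use the inequality
\begin{equation}\label{eq:exp}
1+x\leq e^x\leq 1+x+x^2\qquad(|x|\leq1).
\end{equation}
From now on $C$ is a constant which may change from line to line. It may depend
on $g$, on the wavelet and on the fixed parameters of the theorems, but never on
$n$, on $\lambda$ or on the indices.

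\subsection{The spectral cut-off estimator}

Let $K_i$ be the number of points of $N^i$, let $\bar K=n^{-1}\sum_iK_i$, and
put $m=\|\lambda\|_1$. By periodicity, $n\bar K$ is a Poisson variable with mean
$nm$. Define, for $M\geq1$,
$$
\hat\theta_\ell=\frac1{n\gamma_\ell}\sum_{i=1}^n\int_0^1e_{-\ell}\,dN^i,\qquad
\hat\lambda^M=\sum_{|\ell|\leq M}\hat\theta_\ell e_\ell,\qquad
\lambda^M=\sum_{|\ell|\leq M}\theta_\ell e_\ell .
$$
The mean intensity of $N^i$ is $g\star\lambda$, so
$\E\hat\theta_\ell=\theta_\ell$. As $|\int e_{-\ell}\,dN^i|\leq K_i$ and
$\E K_i^2=m+m^2$, Assumption~\ref{ass:g} gives
\begin{equation}\label{eq:linear}
\|\hat\lambda^M\|_2^2\leq CM^{2\nu+1}\bar K^2,\qquad
\E\|\hat\lambda^M-\lambda^M\|_2^2\leq CM^{2\nu+1}\,\frac{m+m^2}{n}.
\end{equation}

\section{Adaptive estimation over Besov balls}\label{sec:adapt}

\subsection{Meyer wavelets}\label{sec:meyer}

Let $\phi_{j,k}$ and $\psi_{j,k}$, for $j\geq0$ and $0\leq k<2^j$, be the
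periodized Meyer scaling functions and wavelets \cite{Meyer,JKPR}. They are
real and $\phi_{0,0}=1$. For every $j_0\geq0$, the $\phi_{j_0,k}$ and the
$\psi_{j,k}$ with $j\geq j_0$ form an orthonormal basis of $L^2([0,1])$. The
frequencies of $\phi_{j,k}$ satisfy $|\ell|\leq2^{j+1}/3$. The set
$\Omega_j=\{\ell:c_\ell(\psi_{j,k})\neq0\}$ does not depend on $k$, and
\begin{equation}\label{eq:meyer}
\Omega_j\subset\Bigl\{\frac{2^j}3\leq|\ell|\leq\frac{2^{j+2}}3\Bigr\},\qquad
|c_\ell(\psi_{j,k})|\leq2^{-j/2},\qquad
\sum_k|\psi_{j,k}(t)|\leq c_\psi2^{j/2}.
\end{equation}
Here $c_\psi=\sup_x\sum_{r\in\Z}|\psi(x-r)|$, which is finite because the mother
wavelet $\psi$ decreases rapidly. Note that $\#\Omega_j\leq2^{j+2}$.

Write $c_{j,k}=\langle\lambda,\phi_{j,k}\rangle$,
$\beta_{j,k}=\langle\lambda,\psi_{j,k}\rangle$ and
$\beta_j=(\beta_{j,k})_k$. The Besov ball $B^s_{p,q}(A)$ is the set of
$\lambda\in L^2([0,1])$ such that
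$$
|c_{0,0}|+\Bigl\|\bigl(2^{j(s+1/2-1/p)}\|\beta_j\|_{\ell^p}\bigr)_{j\geq0}
\Bigr\|_{\ell^q}\leq A .
$$
Starting from another fixed level gives an equivalent norm. This does not affect
the theorems, which hold for every $A>0$.

\subsection{The thresholding estimator}

Set $\hat c_{j,k}=\langle\hat\lambda^M,\phi_{j,k}\rangle$ and
$\hat\beta_{j,k}=\langle\hat\lambda^M,\psi_{j,k}\rangle$, where the choice of
$M\geq2^{j+1}$ is immaterial. These estimators are real and unbiased. Let
$$
\eta=\sqrt{\frac{\log n}{n}},\qquad
\sigma_j^2=2^{-j}\sum_{\ell\in\Omega_j}|\gamma_\ell|^{-2},\qquad
\epsilon_j=2^{-j/2}\sum_{\ell\in\Omega_j}|\gamma_\ell|^{-1},
$$
and let $j_0$ and $j_1$ be the largest integers with $2^{j_0}\leq\log n$ and
$2^{j_1}\leq\eta^{-2/(2\nu+1)}$. Given $\gamma\geq2$ and $\delta>0$, the
thresholds of \cite{BGKM} are
$$
\hat s_j=4\Bigl(\sigma_j\eta\sqrt{2\gamma(\|G\|_\infty\tilde K+\delta)}
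+\tfrac13\gamma\eta^2\epsilon_j\Bigr),\qquad
\tilde K=\bar K+\tfrac43\gamma\eta^2
+\sqrt{2\gamma\eta^2\bar K+\tfrac53\gamma^2\eta^4},
$$
and their estimator is
$$
\hat\lambda_n^h=\sum_k\hat c_{j_0,k}\phi_{j_0,k}
+\sum_{j=j_0}^{j_1}\sum_k\hat\beta_{j,k}
\1_{\{|\hat\beta_{j,k}|\geq\hat s_j\}}\psi_{j,k}.
$$

\begin{theo}\label{th:upper}
Let Assumptions~\ref{ass:g} and~\ref{ass:decay} hold. Let
$1\leq p,q\leq\infty$ and $A>0$, and put $p'=\min(2,p)$ and $s^*=s+1/2-1/p'$.
If $s>1/p'$ and $ps^*>\nu(2-p)$, then, as $n\to\infty$,
$$
\sup_{\lambda\in B^s_{p,q}(A)\cap\Lambda_0}\mathcal R(\hat\lambda_n^h,\lambda)
=\mathcal O(r_n),\qquad
r_n=\Bigl(\frac{\log n}{n}\Bigr)^{\frac{2s}{2s+2\nu+1}} .
$$
\end{theo}

This is Theorem~3.1 of \cite{BGKM}, where the supremum is taken over the bounded
elements of the same set.

\subsection{Proof of the upper bound}

Let $\lambda\in B^s_{p,q}(A)\cap\Lambda_0$. Then $m\leq A$ and, using H\"older's
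inequality when $p>2$,
\begin{equation}\label{eq:besov}
\|\beta_j\|_{\ell^2}\leq\|\beta_j\|_{\ell^{p'}}\leq A2^{-js^*}.
\end{equation}
In particular $\|\lambda\|_2\leq C$. The hypotheses on $s$ say that
\begin{equation}\label{eq:b}
s^*>\tfrac12,\qquad
b:=p's^*-\nu(2-p')=p'\bigl(s-(s-s^*)(2\nu+1)\bigr)>0 .
\end{equation}
By the Cauchy--Schwarz inequality $\epsilon_j\leq2^{j/2+1}\sigma_j$. Together
with Assumption~\ref{ass:g}, this gives
\begin{equation}\label{eq:sigma}
\sigma_j\leq C2^{j\nu},\qquad
\max_{j\leq j_1}\frac{\eta\epsilon_j}{\sigma_j}
\leq2\eta^{\frac{2\nu}{2\nu+1}}\longrightarrow0 .
\end{equation}
Put $v=\|G\|_\infty m+\delta/2$, so that $\delta/2\leq v\leq C$. The following
deviation bound is proved in Section~\ref{sec:dev}.

\begin{proposition}\label{prop:dev}
There is $n_0$, independent of $\lambda$, such that for $n\geq n_0$,
$j_0\leq j\leq j_1$ and $0\leq k<2^j$,
$$
\PP\bigl(|\hat\beta_{j,k}-\beta_{j,k}|>4\sigma_j\eta\sqrt v\bigr)\leq2n^{-4}.
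$$
\end{proposition}

\subsubsection{Proof of Theorem~\ref{th:upper}}

By Parseval's identity, $\|\hat\lambda_n^h-\lambda\|_2^2=R_1+R_2+R_3$ with
$$
R_1=\sum_k(\hat c_{j_0,k}-c_{j_0,k})^2,\quad
R_2=\sum_{j=j_0}^{j_1}\sum_k
\bigl(\hat\beta_{j,k}\1_{\{|\hat\beta_{j,k}|\geq\hat s_j\}}-\beta_{j,k}\bigr)^2,
\quad R_3=\sum_{j>j_1}\|\beta_j\|_{\ell^2}^2 .
$$

\noindent\underline{Bound on $R_1$ and $R_3$.}
Bessel's inequality and \eqref{eq:linear} with $M=2^{j_0+1}$ give
$\E R_1\leq C(\log n)^{2\nu+1}/n\leq Cr_n$. By \eqref{eq:besov},
$R_3\leq C\eta^{4s^*/(2\nu+1)}$. This is at most $Cr_n$, since by \eqref{eq:b}
$$
s^*(2s+2\nu+1)-s(2\nu+1)=2ss^*-(s-s^*)(2\nu+1)>b/p'>0 .
$$

\noindent\underline{Bound on $R_2$ on a likely event.}
Let $\mathcal E$ be the event on which $\|G\|_\infty|\bar K-m|\leq\delta/2$ and
$|\hat\beta_{j,k}-\beta_{j,k}|\leq4\sigma_j\eta\sqrt v$ for all
$j_0\leq j\leq j_1$ and all $k$. There are at most $2n$ such pairs $(j,k)$, and
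$\E(\bar K-m)^6\leq Cn^{-3}$ because $n\bar K$ is Poisson. Hence
$\PP(\mathcal E^c)\leq Cn^{-3}$ by Proposition~\ref{prop:dev} and Markov's
inequality.

On $\mathcal E$ we have $v\leq\|G\|_\infty\tilde K+\delta\leq C$. As
$\gamma\geq2$, it follows from \eqref{eq:sigma} that
$$
2|\hat\beta_{j,k}-\beta_{j,k}|\leq8\sigma_j\eta\sqrt v\leq\hat s_j
\leq C2^{j\nu}\eta .
$$
If a coefficient is kept, its error is at most $\hat s_j/2\leq|\beta_{j,k}|$. If
it is discarded, its error is $|\beta_{j,k}|\leq3\hat s_j/2$. In both cases the
error is at most $C\min(|\beta_{j,k}|,2^{j\nu}\eta)$. Using
$\min(x,y)^2\leq x^{p'}y^{2-p'}$ and \eqref{eq:besov}, we get
$$
R_2\1_{\mathcal E}\leq C\sum_{j\geq0}
\min\bigl(\eta^22^{j(2\nu+1)},\ \eta^{2-p'}2^{-jb}\bigr)\leq Cr_n .
$$
Indeed, the first expression increases geometrically, the second decreases
geometrically, and both equal $r_n$ at the real value of $j$ for which
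$2^j=\eta^{-2/(2s+2\nu+1)}$.

\medskip
\noindent\underline{Bound on $R_2$ outside this event.}
Bessel's inequality and \eqref{eq:linear} with $M=2^{j_1+1}$ give
$R_2\leq2\|\hat\lambda^M\|_2^2+2\|\lambda\|_2^2\leq Cn(1+\bar K^2)$. By
H\"older's inequality,
$$
\E R_2\1_{\mathcal E^c}\leq Cn\,(1+\E\bar K^6)^{1/3}\,\PP(\mathcal E^c)^{2/3}
\leq C/n\leq Cr_n .
$$
This proves the theorem. \qed

\subsubsection{Proof of Proposition~\ref{prop:dev}}\label{sec:dev}

Fix a sign, and consider the real function
$u=\pm\sigma_j^{-1}\sum_{\ell\in\Omega_j}
\overline{c_\ell(\psi_{j,k})}\,\gamma_\ell^{-1}e_{-\ell}$. By the definition of
$\hat\beta_{j,k}$ and by \eqref{eq:meyer},
$$
\pm\frac{\hat\beta_{j,k}}{\sigma_j}=\frac1n\sum_{i=1}^n\int_0^1u\,dN^i,\qquad
\|u\|_2\leq1,\qquad\|u\|_\infty\leq\frac{\epsilon_j}{\sigma_j}.
$$
Take $z=2\eta/\sqrt v$. Then $z\to0$, and $z\|u\|_\infty\to0$ by
\eqref{eq:sigma}. These limits and the one below are uniform in $\lambda$, $j$,
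$k$ and the shift. Conditioning on $\tau_1$ and applying \eqref{eq:campbell},
we obtain
$$
\E\exp\Bigl(z\int_0^1u\,dN^1\Bigr)=\E e^Y,\qquad
Y=\int_0^1\bigl(e^{zu(t)}-1\bigr)\lambda(t-\tau_1)\,dt .
$$
For large $n$, \eqref{eq:exp} shows that $zX\leq Y\leq zX+z^2V$, where
$$
X=\int_0^1u(t)\lambda(t-\tau_1)\,dt,\qquad
V=\int_0^1u(t)^2\lambda(t-\tau_1)\,dt .
$$
Here $\E X=\pm\beta_{j,k}/\sigma_j$ and
$\E V\leq\|g\star\lambda\|_\infty\leq\|G\|_\infty m$.

The variable $Y/z$ is small whatever the shift. The frequencies of $u$ lie in
$\Omega_j$, whereas those of the constants and of the wavelets of level at most
$j-3$ do not. Therefore
$$
X^2\leq\sum_{\ell\in\Omega_j}|\theta_\ell|^2
\leq\sum_{j'\geq j-2}\|\beta_{j'}\|_{\ell^2}^2\leq C2^{-2j_0s^*},
\qquad zV\leq z\|u\|_\infty\|\lambda\|_2 ,
$$
and so $Y/z\to0$. For $n\geq n_0$ we thus have $Y^2\leq\min(1,z^2\delta/2)$, and
\eqref{eq:exp} yields
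$$
\E e^Y\leq1+\E Y+\E Y^2\leq\exp\bigl(z\,\E X+z^2v\bigr).
$$
The trajectories being independent, Chernoff's bound gives
$$
\PP\bigl(\pm(\hat\beta_{j,k}-\beta_{j,k})>4\sigma_j\eta\sqrt v\bigr)
\leq\exp\bigl(-4nz\eta\sqrt v+nz^2v\bigr)=e^{-4n\eta^2}=n^{-4}.
$$
Adding the bounds for the two signs finishes the proof. \qed

\section{The minimax lower bound}\label{sec:lower}

\subsection{Main result}

\begin{theo}\label{th:lower}
Suppose that $|\gamma_\ell|\leq C|\ell|^{-\nu}$ for some $\nu>0$ and all
$\ell\neq0$. Let $1\leq p,q\leq\infty$, $A>0$ and $s\geq\nu$. There is $C_0>0$
such that, for every $n\geq1$,
$$
\inf_{\hat\lambda_n}\ \sup_{\lambda\in B^s_{p,q}(A)\cap\Lambda_0}
\mathcal R(\hat\lambda_n,\lambda)\geq C_0\,n^{-\frac{2s}{2s+2\nu+1}},
$$
where the infimum is over all estimators.
\end{theo}

This contains Theorem~4.1 of \cite{BGKM}, which requires
Assumptions~\ref{ass:g} and~\ref{ass:decay}, $s>2\nu+1$ and $n$ large. The proof
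rests on two lemmas. In both, $\rho>0$ is a constant, and $\E_\rho$ is the
expectation when $\lambda\equiv\rho$. In that case $N^1,\dots,N^n$ are
independent homogeneous Poisson processes.

\subsection{Second moment of the likelihood ratio}

\begin{lemma}\label{lem:moment}
Let $\mu\geq-\rho$ be bounded, with $\int_0^1\mu=0$ and $\|\mu\|_2^2\leq\rho$.
The law of $(N^1,\dots,N^n)$ for $\lambda=\rho+\mu$ has a density $L$ with
respect to its law for $\lambda\equiv\rho$, and
$$
\log\E_\rho L^2\leq
n\Bigl(\frac{\|g\star\mu\|_2^2}{\rho}+\frac{\|\mu\|_2^4}{\rho^2}\Bigr).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:density}, $L=\prod_{i=1}^nF(N^i)$ with
$$
F(N)=\int_\R\prod_{T\in N}\Bigl(1+\frac{\mu(T-x)}\rho\Bigr)g(x)\,dx .
$$
Write $F(N)^2$ as a double integral in $x$ and $x'$, and apply
\eqref{eq:campbell} under the integral, with $f=\rho$ and
$1+h=(1+\mu(\cdot-x)/\rho)(1+\mu(\cdot-x')/\rho)$. The terms linear in $\mu$
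have integral zero, so that
$$
\E_\rho F(N^1)^2=\E e^Z,\qquad
Z=\frac1\rho\int_0^1\mu(t-\tau)\mu(t-\tau')\,dt ,
$$
where $\tau$ and $\tau'$ are independent with density $g$. By independence
$\E Z=\|g\star\mu\|_2^2/\rho$, and by the Cauchy--Schwarz inequality
$|Z|\leq\|\mu\|_2^2/\rho\leq1$. Hence \eqref{eq:exp} gives
\begin{equation}\label{eq:Z}
\log\E_\rho L^2=n\log\E e^Z\leq n\bigl(\E Z+\E Z^2\bigr),
\end{equation}
and the lemma follows.
\end{proof}

\subsection{Comparison of a cube with its centre}

Given an integer $D\geq0$ and $\xi>0$, put $d=2^D$ and
$$
\lambda_\omega=\rho+\mu_\omega,\qquad
\mu_\omega=\xi\sum_{k=0}^{d-1}\omega_k\psi_{D,k},\qquad
\omega\in\{-1,1\}^d .
$$
When $\lambda_\omega\geq0$, let $L_\omega$ be the likelihood ratio $L$ for
$\mu=\mu_\omega$. We write $\ave_\omega$ for the average over $\{-1,1\}^d$.

\begin{lemma}\label{lem:cube}
If all the $\lambda_\omega$ are nonnegative, then every estimator satisfies
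$$
\ave_\omega\mathcal R(\hat\lambda_n,\lambda_\omega)
\geq\xi^2\Bigl(\frac d3-\ave_\omega\log\E_\rho L_\omega^2\Bigr).
$$
\end{lemma}

\begin{proof}
Put $W_\omega=\|\hat\lambda_n-\lambda_\omega\|_2^2/\xi^2$ and
$x_k=\langle\hat\lambda_n,\psi_{D,k}\rangle/\xi$. By Bessel's inequality,
$W_\omega\geq\sum_k(x_k-\omega_k)^2$. One of $|x_k-1|$ and $|x_k+1|$ is at least
$1$, so that, whatever the data,
\begin{equation}\label{eq:ball}
\ave_\omega e^{-W_\omega}
\leq\prod_{k=0}^{d-1}\frac{e^{-(x_k-1)^2}+e^{-(x_k+1)^2}}2
\leq\Bigl(\frac{1+e^{-1}}2\Bigr)^d\leq e^{-d/3}.
\end{equation}
We may assume that all the risks are finite. For each $\omega$, the inequalities
of Jensen and Cauchy--Schwarz give
$$
\exp\bigl(-\E_{\lambda_\omega}W_\omega\bigr)
\leq\bigl(\E_{\lambda_\omega}e^{-W_\omega/2}\bigr)^2
=\bigl(\E_\rho\bigl[L_\omega e^{-W_\omega/2}\bigr]\bigr)^2
\leq\E_\rho L_\omega^2\cdot\E_\rho e^{-W_\omega}.
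$$
Now take logarithms and average over $\omega$. The lemma follows, because
$\ave_\omega\log\E_\rho e^{-W_\omega}\leq-d/3$ by \eqref{eq:ball} and the
concavity of the logarithm.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Let $d=2^D$ be the smallest power of $2$ such that $d^{2s+2\nu+1}\geq n$. Take
$\rho=A/2$ and $\xi=ad^{-s-1/2}$, where the constant
$0<a\leq\min(\rho,\rho/c_\psi,\sqrt\rho)$ will be fixed below. The Besov norm of
$\lambda_\omega$ is $\rho+a\leq A$, and
$\|\mu_\omega\|_\infty\leq c_\psi ad^{-s}\leq\rho$ by \eqref{eq:meyer}. Thus
$\lambda_\omega\in B^s_{p,q}(A)\cap\Lambda_0$.

The frequencies of $\mu_\omega$ satisfy $|\ell|\geq d/3$, and $s\geq\nu$. Hence
$$
\|\mu_\omega\|_2^2=a^2d^{-2s}\leq\rho,\qquad
\|g\star\mu_\omega\|_2^2\leq Ca^2d^{-2s-2\nu},\qquad
\|\mu_\omega\|_2^4\leq\rho a^2d^{-2s-2\nu}.
$$
By Lemma~\ref{lem:moment}, there is a constant $C_1$, independent of $a$, $n$
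and $\omega$, such that
\begin{equation}\label{eq:budget}
\log\E_\rho L_\omega^2\leq C_1a^2nd^{-2s-2\nu}\leq C_1a^2d .
\end{equation}
Fix $a$ so small that $C_1a^2\leq1/6$. Since $d\leq2n^{1/(2s+2\nu+1)}$,
Lemma~\ref{lem:cube} shows that every estimator satisfies
$$
\max_\omega\mathcal R(\hat\lambda_n,\lambda_\omega)
\geq\frac{\xi^2d}6=\frac{a^2}6\,d^{-2s}
\geq\frac{a^2}{6\cdot4^s}\,n^{-\frac{2s}{2s+2\nu+1}} .
$$
This proves the theorem. \qed

\subsection{A wider range of smoothness}

The following complement is not needed for the results of \cite{BGKM}.

\begin{proposition}
If moreover $\|G\|_\infty<\infty$, then Theorem~\ref{th:lower} holds for all
$s>0$ such that $s\geq\nu-1/2$.
\end{proposition}

\begin{proof}
The condition $s\geq\nu$ served only to bound the term $\E Z^2$ in
\eqref{eq:Z}, and Lemma~\ref{lem:cube} needs \eqref{eq:budget} only on average
over $\omega$. For $\mu=\mu_\omega$ we have
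$Z=\rho^{-1}\sum_\ell|c_\ell(\mu_\omega)|^2e_\ell(\tau'-\tau)$. Integrating in
$\tau'$ first, Parseval's identity gives
$$
\E Z^2\leq\rho^{-2}\|G\|_\infty\sum_{\ell\in\Omega_D}|c_\ell(\mu_\omega)|^4 .
$$
For complex numbers $w_k$, expanding the fourth power shows that
$\ave_\omega|\sum_k\omega_kw_k|^4\leq3(\sum_k|w_k|^2)^2$. Hence
$\ave_\omega|c_\ell(\mu_\omega)|^4\leq3\xi^4$ by \eqref{eq:meyer}. As
$\#\Omega_D\leq4d$ and $2s+1\geq2\nu$, we obtain
$$
\ave_\omega\E Z^2\leq C\xi^4d=Ca^4d^{-4s-1}\leq Ca^2d^{-2s-2\nu},
$$
with constants independent of $a$. So \eqref{eq:budget} holds on average, and
the proof ends as before.
\end{proof}

\end{document}
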